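\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\gr}{\mathsf{g}}
\newcommand{\bl}{\mathsf{b}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}

\title{Minimum Logical Operators \\ and the Complexity of Color Code Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
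\maketitle

\begin{abstract}
Surface codes and color codes are the two main families of topological quantum codes in two dimensions. The distance of a surface code can be found with shortest paths. For color codes, whose logical operators may branch, the complexity of computing the distance has remained open. We determine it for color codes on closed surfaces, for every bound $\Delta$ on the weight of the checks. If $\Delta \leq 10$, the distance can be computed in polynomial time, in any genus. For each fixed $\Delta \geq 12$, it can be computed in time $n^{O(\log n)}$, where $n$ is the number of qubits. This is optimal under the exponential time hypothesis, already on the torus. Under that hypothesis, the problem is therefore neither in P nor NP-hard. Finally, without a bound on $\Delta$, it is NP-complete. Both algorithms rest on the fact that some minimum logical operator can be assembled from pieces with small syndromes. For the lower bounds, we construct lattices on which a shortest logical operator is forced to fan out into a grid.
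\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
Topological codes are a leading approach to quantum error correction. Their qubits are attached to the cells of a tiled surface, their checks are local, and their logical operators correspond to non-trivial homology classes. The basic examples are the \emph{surface codes}~\cite{Kitaev} and the \emph{color codes}~\cite{BMD}. The number of errors that a code can correct is governed by its \emph{distance}, the smallest weight of a logical operator. To compare two tilings, or to search through many, one has to compute this number.

\paragraph{Computing the distance.}
In general, the distance is NP-hard to compute for classical codes~\cite{Vardy}, and also for quantum codes~\cite{KK,GJS,Kapshikar}. Surface codes are a well-known exception. A minimum logical operator of a surface code is a single cycle, and it can be found as a shortest path in a double cover; see~\cite{BVCKT} and~\cite[Section~3.4.1]{Breuckmann}.

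This method does not carry over to color codes. Their logical operators are made of red, green and blue strings, and a string of one color may split into strings of the other two. A color code is locally equivalent to two surface codes~\cite{KYP}, but the equivalence changes weights, and comparisons with surface codes only give bounds on the distance~\cite{Delfosse}. The general exact methods are cluster enumeration~\cite{DKP}, integer programming and SAT solving, all of which have exponential worst-case bounds; see~\cite{WJH} for a benchmark on hyperbolic color codes. Higgott et al.~\cite{Higgott} report that their recent semi-hyperbolic codes were out of reach of the existing methods, and compute distances with techniques developed for those families. On the side of lower bounds, minimum-weight \emph{decoding} of color codes was recently proved NP-hard~\cite{WT,GWK}; see also~\cite{BK}. Those reductions use a regular lattice of known distance and encode the instance in the syndrome, so they do not address the following question.

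\begin{question}\label{Q:main}
Can the distance of a color code be computed in polynomial time?
\end{question}

To our knowledge, neither such an algorithm nor any hardness result was known. We give a complete answer for closed surfaces, in terms of the largest weight of a check.

\subsection{The distance problem for color codes}
We identify the three colors with the non-zero elements of the group $A = \{0,\rr,\gr,\bl\} \cong \F_2^2$. A \emph{colored triangulation} is a simplicial triangulation $T$ of a surface, together with a map $\chi$ from its vertices to $A \setminus \{0\}$ that gives adjacent vertices different colors. We view subsets as vectors over $\F_2$, so that $+$ denotes symmetric difference. The \emph{star} $\st(v)$ is the set of triangles containing the vertex $v$. The \emph{syndrome} $\sigma(F)$ of a set $F$ of triangles consists of the vertices that lie in an odd number of triangles of $F$.

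\begin{definition}[Color code]
Let $T$ be a colored triangulation of a closed connected surface $\Sigma$ other than the sphere. Its color code has a qubit on each triangle, and an $X$-check and a $Z$-check on each star. A \emph{stabilizer} is a sum of stars. A \emph{logical operator} is a set $F$ of triangles with $\sigma(F) = \emptyset$ that is not a stabilizer.
\end{definition}

This is dual to the description by a trivalent lattice with three-colored faces. Throughout, $n$ is the number of triangles and $\Delta$ is the maximum degree of $T$, that is, the largest weight of a check. The colors alternate around each vertex, so all degrees are even.

\begin{problem}
Given $T$, the \emph{color code distance problem} is to compute
\begin{equation}\tag{CCD}\label{EQ:CCD}
d = d(T) := \min \{ |F| : F \text{ is a logical operator} \}.
\end{equation}
A logical operator of size $d$ is called \emph{minimum}.
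\end{problem}

\subsection{(Narrow) logical operators}
A string can be built step by step so that its syndrome always stays small. The next definition extends this property to operators that branch.

\begin{definition}[Width]
A set $F$ of triangles has \emph{width at most $w$} if its elements are the leaves of a rooted binary tree in which the leaves below each node have a syndrome of size at most $w$.
\end{definition}

\begin{proposition}\label{PROP:DP}
Given $T$ and $w \geq 3$, in time $n^{O(w)}$ we can either conclude that there is no logical operator of width at most $w$, or find a logical operator that is no larger than any logical operator of width at most $w$.
\end{proposition}

The proof, in Section~\ref{SEC:width}, is a dynamic program in the style of Dreyfus and Wagner~\cite{DW}. Searching through small syndromes is also an established heuristic for bounding the distance~\cite{Stim,WJH}. The difficulty is to determine how large $w$ must be for such a search to be exact.

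\subsection{Main contributions}
\paragraph{Algorithms.}
We begin with a positive answer to Question~\ref{Q:main} for checks of low weight. It applies to surfaces of any genus, orientable or not. In particular, it covers lattices made of squares, hexagons and octagons.

\begin{theorem}\label{THM:ten}
If $\Delta \leq 10$, we can compute a minimum logical operator in polynomial time.
\end{theorem}

In Section~\ref{SEC:ten}, we show that in this case some minimum logical operator has constant width. Informally, a string can follow a route meant for another color at no more than twice the cost, and so there is little to gain from splitting it in two. The constant we obtain is large, and we do not claim that the algorithm is practical.

For heavier checks, the width is still logarithmic.

\begin{theorem}\label{THM:quasi}
We can compute a minimum logical operator in time $n^{O(\Delta^3 \log d)}$, where the implied constant does not depend on the surface.
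\end{theorem}

Thus, for fixed $\Delta$, problem~\eqref{EQ:CCD} is not NP-hard unless all of NP has quasi-polynomial algorithms. The proof in Section~\ref{SEC:quasi} uses an isoperimetric inequality: a cycle inside a minimum logical operator cannot enclose much more than its own weight.

\paragraph{Lower bounds.}
Our next result shows that neither the bound on $\Delta$ in Theorem~\ref{THM:ten} nor the logarithm in Theorem~\ref{THM:quasi} can be improved, assuming the exponential time hypothesis (ETH).

\begin{theorem}\label{THM:ETH}
Unless ETH fails, \eqref{EQ:CCD} cannot be solved in time $n^{o(\log n)}$, even if $\Sigma$ is the torus and $\Delta = 12$.
\end{theorem}

\begin{theorem}\label{THM:NP}
If $\Delta$ is unrestricted, it is NP-complete to decide whether $d(T)$ is less than a given integer, even if $\Sigma$ is the torus.
\end{theorem}

Both theorems come from one reduction, given in Section~\ref{SEC:hardness}. Like the Grid Tiling reductions of Marx~\cite{Marx}, it arranges choices in rows and columns and tests them where they cross. Like the hardness proof for shortest homologous cycles~\cite{CEN}, it builds a surface around a graph. In our setting, however, there are no terminals and there is no prescribed homology class, so the lattice itself must rule out every simple solution. We achieve this with wires that favor one color by a factor greater than two, and whose lengths decay geometrically. The resulting lattices are far from regular.

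\section{Preliminaries}
\subsection{Colored triangulations}
The \emph{charge} of a set of vertices is the sum of their colors in $A$. The three vertices of a triangle have charge zero, and hence so does every syndrome. In a disc, the converse holds as well.

\begin{lemma}\label{LEM:disc}
In a colored triangulation of a disc, every set of vertices of charge zero is a syndrome.
\end{lemma}
\begin{proof}
The syndrome of two triangles with a common edge consists of their two other vertices, which have the same color. The dual graph is connected, so any two vertices of the same color form a syndrome. In a set of charge zero, the three colors occur with the same parity. After adding the syndrome of at most one triangle, the set therefore splits into such pairs.
\end{proof}

\paragraph{The Tanner graph.}
Let $G$ be the bipartite graph whose nodes are the triangles and vertices of $T$, with an edge $tv$ whenever $v \in t$. We call $tv$ a \emph{leg} of $t$. Placing each triangle at its barycenter embeds $G$ in $\Sigma$, with one quadrilateral face $Q_e$ for each edge $e$ of $T$. We write $G_F$ for the subgraph formed by the legs of the triangles in $F$.

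\subsection{Homology}
A \emph{flow} on a graph assigns an element of $A$ to each edge so that the values around each node sum to zero, with loops counted twice. Every flow is a sum of flows that are constant on a cycle and zero elsewhere. For a graph embedded in $\Sigma$, a flow is \emph{trivial} if its class in $H_1(\Sigma;A)$ vanishes, and a cycle is \emph{trivial} if its class in $H_1(\Sigma;\F_2)$ vanishes.

For a set $F$ of triangles, let $\varphi(F)$ be the chain on $G$ that has value $\chi(v)$ on each leg $tv$ with $t \in F$, and zero elsewhere. It is a flow exactly when $\sigma(F) = \emptyset$. We need the following statement, which is in the spirit of the cleaning lemma of~\cite{BT}.

\begin{lemma}\label{LEM:clean}
Let $F$ and $B$ be sets of triangles. Suppose that some trivial flow on $G$ agrees with $\varphi(F)$ on the legs of all triangles outside $B$. Then there is a stabilizer $S$ with $|S + F| \leq 3\Delta|B|$.
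\end{lemma}
\begin{proof}
See Appendix~\ref{APP:clean}.
\end{proof}

The flow of a star lies in a disc, so it is trivial. Together with the case $B = \emptyset$ of Lemma~\ref{LEM:clean}, this recovers a standard fact~\cite{BMD,KYP}: $F$ is a logical operator if and only if $\varphi(F)$ is a non-trivial flow.

\paragraph{Cocycles.}
A \emph{cocycle} is a map $\alpha$ from the legs to $\F_2$ that sums to zero around each face $Q_e$. We put
\[
\alpha(F) := \sum_{t \in F} \sum_{v \in t} \alpha(tv)\chi(v) \in A.
\]
Fix cocycles representing a basis of $H^1(\Sigma;\F_2)$. A set $F$ with empty syndrome is a logical operator if and only if $\alpha(F) \neq 0$ for one of them. For vertices $u,v$ of a triangle $t$, the value $\alpha(vu) := \alpha(tv) + \alpha(tu)$ does not depend on $t$. Since the colors of a triangle sum to zero,
\begin{equation}\label{EQ:star}
\alpha(D) = \sum_{u \in \sigma(D)} \alpha(vu)\chi(u) \qquad \text{for all } D \subseteq \st(v).
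\end{equation}

\section{Width, treewidth and dynamic programming}\label{SEC:width}
\begin{proof}[Proof of Proposition~\ref{PROP:DP}]
Compute a basis of $H^1(\Sigma;\F_2)$ by linear algebra, and do the following for each of its cocycles $\alpha$. Keep a table indexed by pairs $(S,a)$, where $S$ is a set of at most $w$ vertices and $a \in A$. The entry at $(S,a)$ is the smallest set $F$ found so far with $\sigma(F) = S$ and $\alpha(F) = a$. Start with the single triangles. In each of $n$ rounds, form the sums of all pairs of entries and use them to update the table. Finally, return a smallest entry at an index $(\emptyset,a)$ with $a \neq 0$, over all $\alpha$, if there is one.

Any set returned is a logical operator. Conversely, take a tree witnessing that some logical operator has width at most $w$, and let $F'$ be the set of leaves below a node of height $i$. By induction on $i$, after $i$ rounds the entry at $(\sigma(F'),\alpha(F'))$ has size at most $|F'|$. Apply this to the root.
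\end{proof}

\begin{lemma}\label{LEM:tw}
If $\sigma(F) = \emptyset$ and $G_F$ has treewidth $k$, then $F$ has width at most $3(k+1)$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of width $k$, and assign each triangle to one bag containing it. Then, in every bag, replace each triangle by its three vertices. The bags containing a given vertex still form a subtree. We assemble $F$ from the leaves upwards. At each bag, we add one at a time the sets assembled at its children and the triangles assigned to it. A vertex outside the current bag has either all or none of its triangles from $F$ in each of these partial sums. Hence their syndromes lie in the bag.
\end{proof}

\section{Algorithms for the color code distance problem}
\subsection{An efficient algorithm for checks of weight at most ten}\label{SEC:ten}
Assume that $\Delta \leq 10$. By Proposition~\ref{PROP:DP}, Theorem~\ref{THM:ten} follows from the next statement.

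\begin{proposition}\label{PROP:ten}
Some minimum logical operator has width at most $342$.
\end{proposition}

Fix a minimum logical operator $F$ and a cocycle $\alpha$ with $a := \alpha(F) \neq 0$. We first encode $F$ as a graph with signs on its edges, and show how to replace parts of $F$ by a string of color $a$. We then show that either a single string is as good as $F$, or the graph splits into layers of constant size.

\begin{construction}
At each vertex of $T$, divide the incident triangles of $F$ into pairs. The multigraph $\Gamma$ has a node $x$ for each pair at a vertex of color $a$; we denote this vertex by $v_x$. Each triangle of $F$ belongs to exactly one node, so $\Gamma$ has $N = d/2$ nodes. Each pair at a vertex $u$ of another color gives an edge $e = xy$ between the nodes of its two triangles. We call $u$ the \emph{hub} of $e$, and set
\[
\chi(e) := \chi(u), \qquad s(e) := \alpha(v_x u) + \alpha(u v_y).
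\]
A cycle of $\Gamma$ is \emph{odd} if its signs $s(e)$ sum to $1$.
\end{construction}

Every node has two half-edges of each color other than $a$, so $\chi$ is a flow on $\Gamma$. Applying~\eqref{EQ:star} to the two triangles of each node gives
\begin{equation}\label{EQ:total}
\sum_e s(e)\chi(e) = \alpha(F) = a.
\end{equation}
In particular, $\Gamma$ has an odd cycle. The triangles of each component of $\Gamma$ have empty syndrome, so $\Gamma$ is connected by the minimality of $F$.

\begin{lemma}\label{LEM:replace}
Let $Y$ and $P$ be sets of edges of $\Gamma$ such that $f = \chi \mathbf{1}_Y + a \mathbf{1}_P$ is a flow. Suppose that $N_1$ nodes have all their half-edges in $Y$, and that $N_2$ further nodes have at least one. Then there is a set $F'$ of triangles with
\[
\sigma(F') = \emptyset, \qquad \alpha(F') = \sum_e s(e)f(e), \qquad |F'| \leq 2N_1 + 10N_2 + 4|P|.
\]
\end{lemma}
\begin{proof}
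Let $e = xy \in P$ have hub $u$. The neighbors $v_x$ and $v_y$ of $u$ have the same color, so they divide $\st(u)$ into two fans of even size, one of which is empty if $v_x = v_y$. As $\Delta \leq 10$, the smaller fan $D_e$ has at most four triangles. Its syndrome is $\{v_x\} + \{v_y\}$, and $\alpha(D_e) = s(e)a$ by~\eqref{EQ:star}.

For a node $x$, let $S_x$ be the sum of the hubs of its half-edges in $Y$, plus $\{v_x\}$ if $x$ has odd degree in $P$. This set has charge zero because $f$ is a flow. By Lemma~\ref{LEM:disc}, it is the syndrome of some $D_x \subseteq \st(v_x)$. If all half-edges at $x$ are in $Y$, we may take the two triangles of $x$ for $D_x$. If none are, we take $D_x = \emptyset$.

Let $F'$ be the sum of all the sets $D_e$ and $D_x$. The syndromes cancel. By~\eqref{EQ:star}, the sets $D_x$ together contribute $\sum_{e \in Y} s(e)\chi(e)$ to $\alpha(F')$.
\end{proof}

Let $Z$ be a shortest odd cycle of $\Gamma$, and let $\lambda$ be its length.

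\begin{lemma}\label{LEM:layers}
If $N < 2\lambda$, the nodes of $\Gamma$ can be partitioned into layers $V_0, V_1, \ldots$ of size at most $19$ so that every edge lies within a layer or joins two cyclically consecutive layers.
\end{lemma}
\begin{proof}
We may assume $\lambda \geq 3$, as otherwise $N \leq 3$. Let $\tilde\Gamma$ be the double cover defined by $s$, and let $\tau$ be its deck transformation. A walk from $x$ to $\tau x$ projects to a closed walk that contains an odd cycle. Thus
\begin{equation}\label{EQ:far}
\dist(x,\tau x) \geq \lambda \qquad \text{for all nodes $x$ of $\tilde\Gamma$.}
\end{equation}
The lift $\tilde Z$ of $Z$ is a cycle of length $2\lambda$. We identify its nodes with $\Z/2\lambda\Z$, so that $\tau p = p + \lambda$. By~\eqref{EQ:far}, distances along $\tilde Z$ equal distances in $\tilde\Gamma$.

Let $K$ be a component of $\tilde\Gamma - V(\tilde Z)$. If $K = \tau K$, then $\Gamma$ has an odd cycle disjoint from $Z$, contradicting $N < 2\lambda$. So $K$ and $\tau K$ are disjoint, and $K$ projects injectively to $\Gamma - V(Z)$. Call the neighbors of $K$ on $\tilde Z$ its \emph{feet}. We distinguish two cases.

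\smallskip
\emph{Case 1: the feet of each component lie in an arc of length at most $\lambda$.}
Put $h(p) = p$ on $\tilde Z$. From each pair $\{K,\tau K\}$ choose one component $K$, and represent its feet $p$ by integers $\hat p$ in an interval of length at most $\lambda$. For $x \in K$, define modulo $2\lambda$
\[
h(x) := \min_{p} \big( \hat p + \dist(p,x) \big), \qquad h(\tau x) := h(x) + \lambda.
\]
Any two feet satisfy $|\hat p - \hat q| = \dist(p,q)$, so the first formula is also valid at the feet. Hence $h$ changes by at most one along each edge. It descends to a map $V(\Gamma) \to \Z/\lambda\Z$, whose fibers $V_i$ are our layers.

Let $E_i$ be the set of edges between $V_i$ and $V_{i+1}$. A cycle of $\Gamma$ is odd exactly when it winds an odd number of times around $\Z/\lambda\Z$, that is, when it has an odd number of edges in $E_i$. Therefore
\begin{equation}\label{EQ:cut}
\sum_e s(e)f(e) = \sum_{e \in E_i} f(e) \qquad \text{for every flow $f$ and every $i$.}
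\end{equation}
In particular, $\chi$ sums to $a$ over each $E_i$, by~\eqref{EQ:total}.

Every layer meets $Z$, and $N < 2\lambda$, so some layer is a single node. Consider a layer of size $k \geq 2$. It lies between layers $V_i$ and $V_j$ of size one, with $i < j \leq i + \lambda$, such that all layers strictly between them have size at least two. These intermediate layers contain $\nu \geq 2(j-i-2) + k$ nodes. Let $Y$ be the set of edges that avoid them, and let $P$ be the arc of $Z$ that passes through them from $V_i$ to $V_j$. Then $f = \chi\mathbf{1}_Y + a\mathbf{1}_P$ is a flow. Indeed, at $V_i$ we have exchanged the edges of $E_i$, whose values sum to $a$, for one edge of value $a$, and likewise at $V_j$. By~\eqref{EQ:cut}, $\sum_e s(e)f(e) = a$. So Lemma~\ref{LEM:replace} produces a logical operator, and
\[
2N = d \leq 2(N - \nu) + 20 + 4(j-i).
\]
This gives $\nu \leq 2(j-i) + 10$, and thus $k \leq 14$.

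\smallskip
\emph{Case 2: the feet of some component $K$ lie in no such arc.}
We may assume that $p_1 = 0$ is a foot. Let $p_2$ be the last foot in $[0,\lambda]$, and $p_3$ the first in $(\lambda,2\lambda)$. By assumption $p_3$ exists and $p_3 - p_2 < \lambda$. So these three feet are distinct, and they cut $\tilde Z$ into arcs of length at most $\lambda$. There are paths $P_1,P_2,P_3$ through $K$ from some node $z \in K$ to $p_1,p_2,p_3$ that meet only in $z$. Let $l$ be their total length. Each pair of them is at least as long as the arc between its ends, so $l \geq \lambda$. They contain $l - 2$ nodes of $K$, so $l - 2 \leq N - \lambda$, and $l \leq \lambda + 1$.

For $(i,j) = (1,2),(2,3),(3,1)$, consider the walk from $z$ to $\tau z$ that follows $P_j$, then moves forward on $\tilde Z$ from $p_j$ to $\tau p_i$, and then follows $\tau P_i$. The three middle parts project to the arcs $[p_2,\lambda]$, $[p_3-\lambda,p_2]$ and $[0,p_3-\lambda]$. These cover $Z$ and have total length $\lambda$. So the three walks have total length $2l + \lambda \leq 3\lambda + 2$, and by~\eqref{EQ:far} each has length at most $\lambda + 2$. Their projections visit $\lambda + l - 2 \geq N - 1$ nodes of $\Gamma$.

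Let $V_i$ be the set of nodes of $\Gamma$ at distance $i$ from the image of $z$. Suppose that $x$ is reached after $k$ steps of one of the walks, with $k'$ steps remaining. By~\eqref{EQ:far}, we have $k - 2 \leq \dist(z,x) \leq k$ and $k' - 2 \leq \dist(x,\tau z) \leq k'$. So if $x$ projects into $V_i$, then $\min(k,k') \in \{i,i+1,i+2\}$. Each walk thus contributes at most six nodes to $V_i$, and $|V_i| \leq 19$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:ten}]
Suppose first that $N \geq 2\lambda$. Lemma~\ref{LEM:replace} with $Y = \emptyset$ and $P = E(Z)$ gives a logical operator that is a sum of fans of total size at most $4\lambda \leq d$. It is therefore minimum, and the fans are disjoint. List its triangles fan by fan along $Z$. The syndrome of a prefix has at most two vertices from the completed fans, and at most twelve from the current one.

Otherwise, list the triangles of $F$ in the order of the layers of Lemma~\ref{LEM:layers}, and consider a prefix that ends in $V_i$. At each vertex of its syndrome, some pair has exactly one triangle in the prefix. The two triangles of a pair belong to equal or adjacent nodes, so that triangle belongs to a node of $V_0 \cup V_{i-1} \cup V_i$. These nodes have at most $114$ triangles, with at most $342$ vertices.

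In both cases, adding the triangles one at a time gives the required tree.
\end{proof}

\subsection{A quasi-polynomial algorithm for checks of bounded weight}\label{SEC:quasi}
Now let $\Delta$ be arbitrary, let $F$ be a minimum logical operator, and write $H = G_F$. We bound the treewidth of $H$ in two steps. First we delete a few nodes to destroy all non-trivial cycles. Then we show that what remains has no large grid minor.

\begin{lemma}\label{LEM:long}
Every non-trivial cycle of $G$ has length at least $2d/\Delta$.
\end{lemma}
\begin{proof}
Let the cycle be $t_1v_1t_2v_2\cdots t_kv_k$, with indices modulo $k$, and let $\alpha$ be a cocycle that sums to $1$ on it. Let $x_i$ be the red vertex of $t_i$. By Lemma~\ref{LEM:disc}, there is a set $D_i \subseteq \st(v_i)$ with syndrome $\{x_i\} + \{x_{i+1}\}$. By~\eqref{EQ:star},
\[
\alpha(D_i) = \big( \alpha(t_iv_i) + \alpha(t_ix_i) + \alpha(t_{i+1}v_i) + \alpha(t_{i+1}x_{i+1}) \big)\,\rr.
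\]
So $D = \sum_i D_i$ has empty syndrome and $\alpha(D) = \rr$. Hence $d \leq k\Delta$.
\end{proof}

\begin{lemma}\label{LEM:carve}
There is a set $W$ of at most $400\Delta^2$ nodes such that all cycles of $H - W$ are trivial. Moreover, $H - W$ is planar.
\end{lemma}
\begin{proof}
Each vertex in $H$ lies in at least two triangles of $F$, so $H$ has at most $5d/2$ nodes. If $d < 4\Delta$, we delete all of them. Otherwise, we use a standard ball-growing argument with $R = \lfloor d/(4\Delta) \rfloor \geq d/(8\Delta)$.

As long as some component has a non-trivial cycle, run a breadth-first search from one of its nodes. The cycles within distance $2R$ of that node are generated by cycles of length at most $4R + 1 < 2d/\Delta$, so they are trivial by Lemma~\ref{LEM:long}. In particular, the search continues beyond level $2R$. Delete the smallest of the levels $R+1,\ldots,2R$. It has at most $5d/(2R) \leq 20\Delta$ nodes. The earlier levels now form a component with at least $R$ nodes and no non-trivial cycle. Hence we stop after at most $20\Delta$ rounds.

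The intersection form over $\F_2$ of a regular neighborhood of $H - W$ is pulled back from $\Sigma$, and therefore vanishes. So each component of this neighborhood is a sphere with holes.
\end{proof}

\begin{proposition}\label{PROP:tw}
The treewidth of $H$ is $O(\Delta^3 \log d)$.
\end{proposition}
\begin{proof}
Embed $H_0 = H - W$ in the sphere, and \emph{mark} the nodes of $H_0$ that have a neighbor in $W$. There are at most $400\Delta^3$ marked nodes.

Let $Z$ be a cycle of $H_0$ that bounds a disc of the sphere without marked nodes. Let $B$ be the set of triangles on $Z$, and $I$ the set of triangles strictly inside the disc. We claim that
\begin{equation}\label{EQ:iso}
|I| \leq 3\Delta|B|.
\end{equation}
Restrict $\varphi(F)$ to the legs drawn in the interior of the disc. As no node there is marked, the boundary of this chain is supported on $Z$. The values of any boundary sum to zero, so we can complete the chain to a flow by assigning values to the edges of $Z$. This flow lies in $H_0$, and is thus trivial in $\Sigma$. It agrees with $\varphi(I)$ on the legs of all triangles outside $B$. Lemma~\ref{LEM:clean} gives a stabilizer $S$ with $|S + I| \leq 3\Delta|B|$. The logical operator $F + S$ has size at most $d - |I| + 3\Delta|B|$, and~\eqref{EQ:iso} follows.

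Now consider $k$ disjoint nested cycles in a disc without marked nodes. The second innermost one encloses a triangle. By~\eqref{EQ:iso}, the number of enclosed triangles grows by a factor of at least $1 + 1/(3\Delta)$ from each cycle to the next. So $k = O(\Delta \log d)$.

Let $j = \lfloor 20\Delta^{3/2} \rfloor + 1$, and suppose that $H_0$ has a $2kj \times 2kj$ grid minor, with $k \geq 2$. Divide the grid into $j^2$ subgrids of side $2k$. The embedding of a grid in the sphere is unique up to homeomorphism. So the subgrids give $j^2$ disjoint discs, each containing $k$ disjoint nested cycles of $H_0$. One of these discs has no marked node, and so $k = O(\Delta \log d)$. A planar graph with no $g \times g$ grid minor has treewidth at most $6g - 5$~\cite{RST}. Hence $H_0$ has treewidth $O(\Delta^{5/2}\log d)$. Putting back $W$ adds at most $400\Delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:quasi}]
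By Lemma~\ref{LEM:tw} and Proposition~\ref{PROP:tw}, there is an absolute constant $c$ such that every minimum logical operator has width at most $c\Delta^3\log d$. Run the algorithm of Proposition~\ref{PROP:DP} for $w = 3,4,\ldots$, until it returns an operator $F'$ with $w \geq c\Delta^3\log|F'|$. Since $|F'| \geq d$, this operator is minimum. We stop at the latest when $w$ reaches $c\Delta^3 \log d$.
\end{proof}

\section{Hardness of the color code distance problem}\label{SEC:hardness}
In this section, we prove Theorems~\ref{THM:ETH} and~\ref{THM:NP}. We first show that color codes can simulate a minimum-cost flow problem (Proposition~\ref{PROP:realize}). Next, we give a network whose cheapest flow fills a grid (Lemma~\ref{LEM:rigid}). Finally, we split the lines of this grid into lanes that encode a graph coloring (Lemma~\ref{LEM:lanes}).

\subsection{From networks to triangulations}
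Fix an even $\Delta \geq 12$, and put $m = \Delta/2 - 1$ and $C = m/2$. Note that $C \geq 5/2$. A \emph{network} is a connected multigraph in which each edge $e$ has a color $\kappa(e) \in A \setminus \{0\}$ and a positive integer length $\ell(e)$. Given a flow $f$, we call $e$ \emph{idle} if $f(e) = 0$, \emph{right} if $f(e) = \kappa(e)$, and \emph{wrong} otherwise. We define
\[
\cost(f) := \sum_{e \text{ right}} \ell(e) + C\sum_{e \text{ wrong}} \ell(e).
\]

\begin{proposition}\label{PROP:realize}
Let $X$ be a network embedded in the torus so that all faces are discs, and let $L$ be a positive integer. In time polynomial in $\Delta$, $L$ and the total length of $X$, we can construct a colored triangulation $T$ of the torus with maximum degree $\Delta$, and an integer $D$, such that:
\begin{enumerate}
\item if $X$ has a non-trivial flow of cost at most $L$ without wrong edges, then $d(T) < D$;
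\item if $d(T) < D$, then $X$ has a non-trivial flow of cost less than $L + 1$.
\end{enumerate}
\end{proposition}

To fill holes without creating shortcuts, we use long cylinders. A \emph{band} on a cycle $v_1\cdots v_k$ consists of a new cycle $v_1'\cdots v_k'$ and the quadrilaterals $v_iv_{i+1}v_{i+1}'v_i'$, each cut into two triangles. A \emph{collar} of depth $D$ is a sequence of $D$ bands, each on the new cycle of the previous one.

\begin{lemma}\label{LEM:fill}
Given a properly colored cycle of length $k \geq 3$ and an integer $D \geq 1$, we can efficiently construct a colored triangulation of a disc that is bounded by this cycle and begins with a collar of depth $D$. It has $O(k(k+D))$ triangles. Each boundary vertex lies in at most four of them, and each interior vertex in at most ten.
\end{lemma}
\begin{proof}
See Appendix~\ref{APP:fill}.
\end{proof}

\begin{construction}\label{CON:T}
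A \emph{wheel} of color $c$ consists of $\Delta$ triangles around a center of color $c$. Its rim alternates between the other two colors. We single out two opposite rim edges, its \emph{rungs}. The rest of the rim forms two \emph{sides} of $m$ edges each. A \emph{wire} is a sequence of wheels of the same color, with consecutive wheels glued along a rung.

For each node of $X$, of degree $k$ say, take a cycle colored by the word $(\rr\gr\bl\rr\bl\gr)^{2k}$, and fill it using Lemma~\ref{LEM:fill} with depth $1$. We call this disc a \emph{junction}. Let $J$ be the total number of triangles in all junctions, and put $D = 2J(L+1)$.

The boundary of a junction consists of $2k$ blocks of six edges, and each block contains all six ordered pairs of distinct colors. Assign every second block to a half-edge at the node, in the cyclic order of the embedding. For each edge $e$ of $X$, take a wire of $J\ell(e)$ wheels of color $\kappa(e)$. Glue each of its two end rungs to an edge of the corresponding block, chosen so that the colors match and the wire is not twisted. The result is a colored triangulation $S$ of a regular neighborhood of $X$ in the torus. To obtain $T$, fill each boundary cycle of $S$ using Lemma~\ref{LEM:fill} with depth $D$.
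\end{construction}

\begin{proof}[Proof of Proposition~\ref{PROP:realize}]
A boundary vertex of $S$ lies in at most six triangles of $S$, and in at most four others. So all vertices have degree at most ten, except for the centers of the wheels, which have degree $\Delta$. The size of $T$ is polynomial.

Let $S'$ be the union of $S$ and the collars attached to its boundary. We define a map $\pi : S' \to X$. It collapses each junction to its node. On the wire of $e$, number the vertices along each side by their \emph{positions} $0,1,\ldots,mJ\ell(e)$. Give the center of the wheel between positions $im$ and $(i+1)m$ the position $im + 1$. Extending linearly maps the wire onto $e$. On a collar, we first project to the boundary of $S$ via $v_i' \mapsto v_i$. As a map into the torus, $\pi$ is homotopic to the inclusion.

Let $F$ be a set of triangles of $S'$ with empty syndrome. Then $f = \pi_*\varphi(F)$ is a flow on $X$, and it is non-trivial exactly when $F$ is a logical operator. Say that a triangle lies \emph{over} $e$ if it belongs to the wire of $e$, or to a quadrilateral of a collar that projects to a side of this wire. All other triangles are mapped to nodes. For every $j = 1,\ldots,mJ\ell(e)$, we have
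\begin{equation}\label{EQ:column}
f(e) = \sum_{t \in F \text{ over } e} q_j(t),
\end{equation}
where $q_j(t)$ is the charge of the vertices of $t$ with position at least $j$.

For the first claim, take a flow as in the statement. In every wheel of every right edge, select the two triangles that contain a rung. Their syndrome consists of the end rungs of these wires, and an end rung of the wire of $e$ has charge $\kappa(e)$. So the syndrome has charge zero in each junction, and Lemma~\ref{LEM:disc} lets us cancel it there. By~\eqref{EQ:column}, the resulting set projects to the given flow. It is a logical operator of size at most $2JL + J < D$.

For the second claim, let $F$ be a minimum logical operator, with $|F| < D$. Each collar on the boundary of $S$ has a band that is disjoint from $F$. The triangles of $F$ beyond this band share no vertex with the others. So they have empty syndrome and lie in a disc, and by minimality there are none. Thus $F$ lies in $S'$, and it gives a non-trivial flow $f$. We count the triangles of $F$ over each edge $e$.

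Suppose that $e$ is right. For the wheel between positions $im$ and $(i+1)m$, equation~\eqref{EQ:column} gives triangles $t,t' \in F$ with $q_{im+1}(t) \neq 0$ and $q_{(i+1)m}(t') \neq 0$. Both lie in this wheel or project to its sides. They are distinct, as no triangle has vertices at both positions $im$ and $(i+1)m$. So at least $2J\ell(e)$ triangles of $F$ lie over $e$.

Suppose that $e$ is wrong. Then for every $j$, some $t \in F$ over $e$ has $q_j(t) \notin \{0,\kappa(e)\}$. Such a triangle has two vertices, neither of them a center, at positions $j-1$ and $j$. So $t$ determines $j$, and at least $mJ\ell(e) = 2JC\ell(e)$ triangles of $F$ lie over $e$.

Altogether, $2J\cost(f) \leq |F| < 2J(L+1)$.
\end{proof}

\subsection{A network with a rigid minimum flow}
\begin{construction}\label{CON:grid}
Let $k \geq 2$ be even, and let $X_0$ be the plane grid graph on $\{0,\ldots,k+1\}^2$. Label the square with lower left corner $(i,j)$ by $i\gr + j\rr \in A$, and label the outer face by $\bl$. Let $\kappa(e)$ be the sum of the labels on the two sides of $e$. Then $\kappa$ is a flow. The $k$ inner rows are red, and the $k$ inner columns are green. As $k$ is even, no square along the boundary has label $\bl$, so $\kappa$ is nowhere zero.

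Direct all edges to the right or upwards. Given positive integers $U$ and $\rho$, an edge with tail $(i,j)$ gets length $U\rho^{2k+1-i-j}$, which is at least $U$. Let $L_0$ be the total length. A flow is \emph{rooted} if it is non-zero on the two edges at the origin.
\end{construction}

\begin{lemma}\label{LEM:rigid}
Suppose that $\rho = 16$, or that $\rho = 1$ and $C \geq |E(X_0)| + 2$. Then every rooted flow $f \neq \kappa$ on $X_0$ has cost at least $L_0 + U/5$.
\end{lemma}
\begin{proof}
Let $\ell_{\rm idle}$ and $\ell_{\rm wrong}$ be the total lengths of the idle and the wrong edges. Then
\begin{equation}\label{EQ:excess}
\cost(f) - L_0 = (C-1)\ell_{\rm wrong} - \ell_{\rm idle}.
\end{equation}
Give each edge $e$ that does not start at the origin a \emph{parent}. This is the previous edge in its row or column if there is one, and otherwise the only edge that enters its tail. Call $e$ \emph{critical} if it is idle and its parent is not. Since $f$ is rooted, every idle edge is critical or descends from a critical edge.

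The tail of a critical edge is incident to a wrong edge. Indeed, consider a node without wrong edges. If it has degree two or three, then either all of its edges are idle or none are. If it has degree four, the same holds for its two red edges, and for its two green edges. In neither case does a critical edge start there.

As $f \neq \kappa$, it follows that there is a wrong edge, so $\ell_{\rm wrong} \geq U$. If $\rho = 1$, then $\ell_{\rm idle} \leq |E(X_0)|U$, and we are done by~\eqref{EQ:excess}.

Let $\rho = 16$. An edge $e$ has at most $i + 1$ descendants in generation $i$. So $e$ and its descendants have total length at most $\sum_{i \geq 0}(i+1)16^{-i}\ell(e) = (16/15)^2\ell(e)$. Assign each critical edge to a wrong edge at its tail. A wrong edge $e'$ receives at most one edge of length $\ell(e')$ at its tail, and at most two of length $\ell(e')/16$ at its head. Therefore
\[
\ell_{\rm idle} \leq \Big(\frac{16}{15}\Big)^2 \cdot \frac{9}{8} \cdot \ell_{\rm wrong} = \frac{32}{25}\,\ell_{\rm wrong}.
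\]
Since $C - 1 \geq 3/2$, the right-hand side of~\eqref{EQ:excess} is at least $\frac{11}{50}U$.
\end{proof}

\subsection{The reduction}
We reduce from the following problem.

\begin{problem}[Row--column selection]
Given an even $k$, an integer $q \geq 2$, and sets $R_{ij} \subseteq [q]^2$ for $i,j \in [k]$, decide whether there are $a_1,\ldots,a_k,b_1,\ldots,b_k \in [q]$ with $(a_i,b_j) \in R_{ij}$ for all $i,j$.
\end{problem}

\begin{construction}\label{CON:lanes}
Put
\[
L_2 = k^2(2q-1), \qquad U' = L_2 + 1, \qquad L_1 = 2k^2(q-1)U', \qquad U = 5(L_1 + L_2 + 1).
\]
Take $X_0$ with this value of $U$, and with $\rho$ and $C$ as in Lemma~\ref{LEM:rigid}. Let $L = L_0 + L_1 + L_2$.

Replace each inner row and each inner column by $q$ parallel \emph{lanes} of the same color, which share their two endpoints on the boundary. The node where row $i$ met column $j$ becomes a \emph{block} of $q \times q$ crossings. Each inner edge of $X_0$ becomes a bundle of $q$ edges, which keep its length. These edges and the boundary edges are called \emph{long}. The edges between consecutive crossings of a block are called \emph{medium}, and have length $U'$.

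Finally, split each crossing into two nodes. One keeps the edges to the left and below, and the other keeps those to the right and above. Join the two nodes by a red and a green edge. At the crossing of lane $a$ of row $i$ with lane $b$ of column $j$, also join them by a blue edge if $(a,b) \in R_{ij}$. These edges are called \emph{short}, and have length $1$. We obtain a plane network $X_1$, on which rooted flows are defined as before.
\end{construction}

\begin{lemma}\label{LEM:lanes}
If the selection instance has a solution, then $X_1$ has a rooted flow of cost $L$ without wrong edges. If $X_1$ has a rooted flow of cost less than $L + 1$, then the instance has a solution.
\end{lemma}
\begin{proof}
Given a solution, use $\kappa$ on the boundary, send $\rr$ along lane $a_i$ of row $i$, and send $\gr$ along lane $b_j$ of column $j$. Where two of these lanes cross, use the blue short edge. At their other crossings, use the short edge of the color of the lane. The long, medium and short edges cost $L_0$, $L_1$ and $L_2$, respectively.

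Conversely, let $f$ be a rooted flow of cost less than $L + 1 = L_0 + U/5$. We go through the three kinds of edges.

\emph{Long edges.} Contracting the blocks and summing over each bundle gives a rooted flow $f_0$ on $X_0$. A bundle with non-zero sum has an edge that is not idle, and a bundle with a wrong sum has a wrong edge. So $\cost(f_0) \leq \cost(f)$, and $f_0 = \kappa$ by Lemma~\ref{LEM:rigid}. Hence the long edges cost at least $L_0$. A second non-idle edge in a bundle would add at least $U$. So each bundle has one right edge, and its other edges are idle.

\emph{Medium edges.} The medium and short edges together cost less than $L_1 + U'$. The medium edges of a block fall into $2(q-1)$ cuts, one between each two consecutive parallel lanes. Consider the part of the block to the left of a cut between two green lanes. Exactly one of its long edges carries $\rr$, and the others carry $0$ or $\gr$. So $f$ sums to $\rr$ or $\bl$ over the cut. In the same way, $f$ has non-zero sum over each cut between two red lanes. Thus the medium edges cost at least $L_1$. A wrong edge, or a second non-idle edge in a cut, would add at least $U'$. So neither occurs.

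It follows that, at each crossing, the two edges of the red lane carry equal values, and so do the two edges of the green lane. Hence each row $i$ uses a single lane $a_i$ along its entire length, and each column $j$ uses a single lane $b_j$.

\emph{Short edges.} These cost less than $L_2 + 1$. In each block, $2q-1$ crossings lie on a used lane, and each of them costs at least $1$. At the crossing of the two used lanes, the values of the short edges sum to $\bl$. Without a blue edge, this would cost at least $\min(2,C) = 2$. So $(a_i,b_j) \in R_{ij}$ for all $i,j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{THM:ETH} and~\ref{THM:NP}]
View $X_1$ on the sphere, and join the two faces at the origin by a handle. Add a red loop of length $L + 1$ at the origin that runs along this handle. This gives a network $X$ on the torus, all of whose faces are discs. A flow of cost less than $L + 1$ vanishes on the loop. Such a flow is non-trivial if and only if it is rooted. Indeed, a rooted flow has non-zero intersection with a closed curve that runs along the handle and crosses $X_1$ once, in an edge at the origin. A flow that is not rooted lies in a disc. By Proposition~\ref{PROP:realize} and Lemma~\ref{LEM:lanes}, we obtain $T$ and $D$ such that $d(T) < D$ if and only if the selection instance has a solution. The construction takes time polynomial in $\Delta$, $k$, $q$ and $\rho^k$.

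Now take an instance of \textsc{3-Coloring} with $\mu$ vertices. After adding isolated vertices, divide the vertices into $k$ groups of size $\lceil \mu/k \rceil$. Identify the colorings of each group with $[q]$, where $q = 3^{\lceil \mu/k \rceil}$. Let $R_{ij}$ consist of the pairs of colorings of groups $i$ and $j$ that are restrictions of a proper coloring of the subgraph induced by their union. In particular, $R_{ii}$ forces $a_i = b_i$. So the selection instance has a solution if and only if the graph is $3$-colorable.

For Theorem~\ref{THM:ETH}, choose $k = 2\lceil\sqrt{\mu}\,\rceil$, $\Delta = 12$ and $\rho = 16$. Then $T$ has size $n = 2^{O(\sqrt{\mu})}$, and is constructed within the same bound. An algorithm with running time $n^{o(\log n)}$ would decide \textsc{3-Coloring} in time $2^{o(\mu)}$, which contradicts ETH~\cite{IPZ}.

For Theorem~\ref{THM:NP}, choose $k = 2\lceil \mu/2 \rceil$, $\Delta = 4|E(X_0)| + 10$ and $\rho = 1$. Then $q = 3$ and $C = |E(X_0)| + 2$, and the reduction runs in polynomial time. The problem is in NP because logical operators can be recognized by linear algebra.
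\end{proof}

\appendix
\section{Omitted proofs}
\subsection{The cleaning lemma}\label{APP:clean}
\begin{proof}[Proof of Lemma~\ref{LEM:clean}]
Let $z$ be the given trivial flow. It is the boundary of a $2$-chain $\sum_e \beta(e)Q_e$ with coefficients in $A$. This means that $z(tu) = \beta(uv) + \beta(uw)$ for every triangle $t = uvw$. Let $\omega : A \times A \to \F_2$ be the bilinear form with $\omega(x,y) = 1$ exactly when $x$ and $y$ are distinct and non-zero.

Call a vertex \emph{clean} if it lies in no triangle of $B$. As we go around a clean vertex $v$, the value of $\beta$ changes by $0$ or $\chi(v)$ from one edge to the next. So $\varepsilon(v) := \omega(\beta(e),\chi(v))$ is the same for all edges $e$ at $v$. Let $S$ be the sum of the stars of the clean vertices with $\varepsilon(v) = 1$. If all vertices of $t = uvw$ are clean, then
\[
\varepsilon(u) + \varepsilon(v) + \varepsilon(w)
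= \omega\big(\beta(uv),\chi(u)+\chi(v)\big) + \omega\big(\beta(uw),\chi(w)\big)
= \omega\big(z(tu),\chi(w)\big).
\]
Here $z(tu)$ equals $\chi(u)$ if $t \in F$, and $0$ otherwise. So $t \in S$ if and only if $t \in F$. Every triangle of $S + F$ therefore contains one of the at most $3|B|$ vertices that are not clean.
\end{proof}

\subsection{Filling a colored cycle}\label{APP:fill}
\begin{proof}[Proof of Lemma~\ref{LEM:fill}]
In this proof, we label the colors by $\Z/3\Z$. Let $v_1\cdots v_k$ be a cycle with a proper coloring $c_1,\ldots,c_k$. We use two operations.

\emph{Adding a band.} Give $v_i'$ the color $c_i + 1$. If $c_{i+1} = c_i + 1$, cut the $i$th quadrilateral along $v_iv_{i+1}'$. If $c_{i+1} = c_i - 1$, cut it along $v_{i+1}v_i'$. In both cases the coloring is proper. Each vertex lies in at most four triangles of the band.

\emph{Shortening a cycle of length at least four.} If three consecutive vertices have distinct colors, add the triangle they span. Otherwise the cycle uses only two colors. In that case, add a vertex of the third color and join it to four consecutive vertices, creating three triangles. Either way, the remaining hole is bounded by a properly colored cycle that is shorter by one, and each of its vertices, as well as each old vertex, lies in at most three new triangles. For an old vertex, the number is at most two.

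Start by adding $D$ bands. As long as the current cycle has length at least four, shorten it and add a band. Close the last cycle with a triangle. The result is simplicial, because we only ever shorten or close the new cycle of a band, which has no chords and bounds no triangle. It has $O(k(k+D))$ triangles. A boundary vertex lies in just one band. An interior vertex lies in at most $4 + 2 + 4$ triangles.
\end{proof}

\end{document}
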